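\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Extremal oscillation of Beurling integers]{A short proof of extremal oscillation for Beurling generalized integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Broucke, Debruyne, and Vindas on the optimal Malliavin-type remainder for Beurling integers. For $0<\alpha\le1$ and $c>0$ (where $c\le 1$ if $\alpha=1$), it provides generalized primes with $\Pi(x)=\Li(x)+O(x\exp(-c\log^{\alpha}x)+\log\log x)$ such that $N(x)-\rho x$ is, with both signs, essentially as large as Diamond's upper bound permits. We recover the whole statement, including the sharp constant, the second order term, and the endpoint $\alpha=c=1$. The argument works directly with discrete systems and needs no saddle points, contour integrals, or random primes.
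\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how irregular the integers of a Beurling number system can be when its primes are well distributed, a question that goes back to Bateman and Diamond \cite[p.~199]{BD69}. A system of generalized primes \cite{Beurling,DZ} is a sequence $\MP=(p_j)_{j\ge1}$ of real numbers $p_j>1$ tending to infinity. Its generalized integers are the finite products $p_1^{a_1}p_2^{a_2}\cdots$, counted once for each choice of the exponents. Let $\pi(x)$ and $N(x)$ be the numbers of primes and of integers up to $x$, and put
\[
\Pi(x)=\sum_{\nu\ge1}\frac{\pi(x^{1/\nu})}{\nu},\qquad \Li(x)=\int_1^x\frac{1-u^{-1}}{\log u}\dif u .
\]

By the work of Malliavin \cite{Malliavin}, either of the relations
\begin{equation}\tag{P$_\alpha$}\label{eq:P}
\pi(x)=\Li(x)+O(x\exp(-c\log^{\alpha}x))
\end{equation}
and
\begin{equation}\tag{N$_\beta$}\label{eq:N}
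N(x)=\rho x+O(x\exp(-c'\log^{\beta}x)),
\end{equation}
with positive $c,c',\rho$, implies the other with some positive exponent. Let $\beta^{*}(\alpha)$ be the supremum of those $\beta$ for which \eqref{eq:P} always implies \eqref{eq:N}. Its value is known.

\begin{theorem}[\cite{BDV24}]\label{th:exponent}
If $0<\alpha\le1$, then $\beta^{*}(\alpha)=\alpha/(\alpha+1)$.
\end{theorem}

The lower bound for $\beta^{*}(\alpha)$ is due to Diamond \cite{Diamond70a}; see also \cite{HL}. The upper bound was proved by Broucke, Debruyne, and Vindas, first for $\alpha=1$ in \cite{BDV20} and then in general in \cite{BDV24}. They also identified the best constant in the exponential. To state their results, we fix once and for all $\alpha\in(0,1]$ and $c>0$, with $c\le1$ if $\alpha=1$, and set
\[
\theta=\frac{\alpha}{\alpha+1},\qquad \kappa=(c(\alpha+1))^{\frac1{\alpha+1}}.
\]
Iterated logarithms are denoted by $\log_2$ and $\log_3$. We quote the following sharp form of Diamond's estimate for comparison only.

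\begin{theorem}[{\cite[Theorem 1.3]{BDV24}}]\label{th:upper}
If $\Pi(x)=\Li(x)+O(x\exp(-c\log^{\alpha}x))$, then, for some $\rho>0$,
\[
N(x)-\rho x\ll x\exp\biggl(-\kappa(\log x\log_2x)^{\theta}\biggl(1+O\biggl(\frac{\log_3x}{\log_2x}\biggr)\biggr)\biggr).
\]
\end{theorem}

Our purpose is to give a simple proof of the main result of \cite{BDV24}, which shows that this estimate is best possible.

\begin{theorem}[{\cite[Theorem 1.4]{BDV24}}]\label{th:main}
There is a system of generalized primes such that
\begin{equation}\label{eq:Pi}
\Pi(x)-\Li(x)\ll
\begin{cases}
\log_2x&\text{if }\alpha=c=1,\\
x\exp(-c\log^{\alpha}x)&\text{otherwise,}
\end{cases}
\end{equation}
whose integers have a density $\rho>0$ and satisfy, for every $b>\theta$,
\begin{equation}\label{eq:Omega}
N(x)=\rho x+\Omega_{\pm}\biggl\{x\exp\biggl(-\kappa(\log x\log_2x)^{\theta}\biggl(1+b\frac{\log_3x}{\log_2x}\biggr)\biggr)\biggr\}.
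\end{equation}
\end{theorem}

For $c<1/2$ such a system satisfies \eqref{eq:P}, so the upper bound in Theorem \ref{th:exponent} follows.

The proof in \cite{BDV24} starts from a continuous prime distribution and evaluates its Perron integral along steepest descent paths through a growing number of saddle points. The example is then made discrete by the random method of \cite{BV}, which refines that of \cite{DMV}, and the phase of the new zeta function has to be corrected.

We avoid these steps by comparing many discrete systems with one another. In Section \ref{sec:family} each prime is allowed to move in a short interval, which gives a compact space of systems satisfying \eqref{eq:Pi}. The key step is in Section \ref{sec:sum}. We take $m$ blocks of primes larger than $\e^{\ell}$, give each block two possible positions, and form the alternating sum of the resulting $2^m$ functions $N$. This sum vanishes up to $\e^{m\ell}$, since an integer of that size cannot have a prime factor from every block. Its Dirichlet series, on the other hand, is a product that is easily bounded from below at one point of $\Re s>1$. One of the $2^m$ remainders must therefore be large beyond $\e^{m\ell}$. Section \ref{sec:onesided} shows that even a one-sided bound would prevent this, and Baire's theorem completes the proof in Section \ref{sec:conclusion}. Thus a generic member of our space satisfies Theorem \ref{th:main}. Section \ref{sec:explicit}, which is not needed for the proof, gives an explicit system satisfying \eqref{eq:Omega} with $\Omega$ in place of $\Omega_\pm$.

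Several ingredients come from earlier work. The principle of making the primes resonate at one high frequency, as well as the sizes of our parameters $\ell$ and $\tau$, are taken from \cite{BDV20,BDV24}, where the principle is traced back to H.~Bohr. Our unperturbed primes are obtained by applying Diamond's discretization \cite{Diamond70b} to a template used in \cite{BV}. Forming products of primes from short ranges is familiar from lower bounds for smooth numbers \cite{CEP}. Section \ref{sec:onesided} is a quantitative version of Landau's classical argument for Dirichlet integrals with a non-negative integrand. Arguments of category type have shortened optimality proofs in Tauberian theory, see for instance \cite{DS}. Finally, Vindas \cite{Vindas} has also deduced an $\Omega$-result, for the M\"obius function, from single values of a Beurling zeta function in $\Re s>1$.

The only result on Beurling numbers that we use without proof is Diamond's criterion \cite{Diamond77} (see \cite{DV} for a short proof): \emph{if $\int_2^\infty|\Pi(x)-x/\log x|\,x^{-2}\dif x<\infty$, then $N(x)\sim\rho x$ for some $\rho>0$.} All implicit constants below depend at most on $\alpha$ and $c$.

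\section{Construction of a family of number systems}\label{sec:family}

With $\zeta$ denoting Riemann's zeta function, consider for $x\ge1$ the series
\[
\Li(x)=\sum_{k\ge1}\frac{(\log x)^k}{k!\,k}\qquad\text{and}\qquad \li(x):=\sum_{k\ge1}\frac{(\log x)^k}{k!\,k\,\zeta(k+1)}.
\]
Comparing them term by term, we see that
\begin{equation}\label{eq:li}
\Li(x)=\sum_{\nu\ge1}\frac{\li(x^{1/\nu})}{\nu}\qquad\text{and}\qquad 0<\li'\le\Li'\le1 .
\end{equation}
In particular $\li(x)\le x-1$. For $x\geq 3$, the terms with $\nu>2\log x$ in \eqref{eq:li} are therefore $O(\nu^{-2}\log x)$ and add up to $O(1)$. It also follows that $\li(x)=\Li(x)+O(\sqrt x\log x)\sim x/\log x$.

Define $q_j$ by $\li(q_j)=j$ for $j\ge1$. Then $q_1\ge2$ and $q_{j+1}-q_j\ge1$. Counting the $q_j$ in intervals of the form $(y,\e y]$, we obtain
\begin{equation}\label{eq:mertens}
\sum_{a<\log q_j\le a+d}\frac1{q_j}\asymp\frac da\qquad\text{for large $a$ and $1\le d\le a$}.
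\end{equation}
Let $h(x)=\exp(-c\log^\alpha x)$. Our family is the compact metrizable space
\[
X=\prod_{j\ge1}\bigl[q_j,\;q_j\e^{h(q_j)}\bigr],
\]
with the product topology. Each $\MP=(p_j)_j\in X$ is a system of generalized primes.\footnote{The $p_j$ may be rearranged in non-decreasing order; this affects none of the counting functions.} We attach the subscript $\MP$ to its counting functions and to its zeta function $\zeta_\MP(s)=\prod_j(1-p_j^{-s})^{-1}$, where $\Re s>1$.

\begin{lemma}\label{lem:pnt}
The estimate \eqref{eq:Pi} holds uniformly for $\MP\in X$ and $x\ge3$.
\end{lemma}

\begin{proof}
If $q_j\le y<p_j$, then $\log y<\log q_j+h(q_j)\le\log q_j+1$. Hence $h(q_j)\le\e^ch(y)$ and $y-q_j\le yh(q_j)\le\e^cyh(y)$. As the $q_j$ are at least $1$ apart, this gives $\pi_\MP(y)=\li(y)+O(1+yh(y))$ for $y\ge1$. Since $\pi_\MP(x^{1/\nu})=0$ for $\nu>2\log x$, we get from \eqref{eq:li} that
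\[
\Pi_\MP(x)-\Li(x)\ll\log_2x+xh(x)+\sum_{2\le\nu\le2\log x}\frac{x^{1/\nu}h(x^{1/\nu})}{\nu}.
\]
The last sum is $O(\sqrt x\log_2x)$ if $\alpha<1$ and $O(x^{(1-c)/2}\log_2x)$ if $\alpha=1$. This yields \eqref{eq:Pi} in every case.
\end{proof}

In particular, uniformly on $X$,
\begin{equation}\label{eq:r}
r_\MP(u):=\e^{-u}\bigl(\Pi_\MP(\e^u)-\Li(\e^u)\bigr)\ll\exp(-cu^\alpha/2)\qquad(u\ge0).
\end{equation}
We have $\log\zeta_\MP(s)=\int_1^\infty x^{-s}\dif\Pi_\MP(x)$ and $\log\frac{s}{s-1}=\int_1^\infty x^{-s}\dif\Li(x)$. Subtracting and integrating by parts, we find for $z>0$ that
\begin{equation}\label{eq:H}
\frac{z}{1+z}\,\zeta_\MP(1+z)=\e^{H_\MP(z)},\qquad\text{where}\quad H_\MP(z)=(1+z)\int_0^\infty r_\MP(u)\e^{-zu}\dif u .
\end{equation}
The function $H_\MP$ is smooth and $O(1)$ on $[0,1]$. By Diamond's criterion $N_\MP$ has a density, and by \eqref{eq:H} this density is $\rho_\MP=\e^{H_\MP(0)}\asymp1$. We shall study the normalized remainder
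\[
\Delta_\MP(u)=\e^{-u}N_\MP(\e^u)-\rho_\MP\qquad(u\ge0),
\]
which is bounded and right continuous. Its size will be measured in terms of
\[
\omega(u)=\kappa\bigl(u\log(u\log u)\bigr)^{\theta}\qquad(u\ge3).
\]

\section{Analysis of an alternating sum}\label{sec:sum}

We first show that a large remainder can be produced by moving only large primes.

\begin{proposition}\label{prop:lower}
There is a constant $C_0=C_0(\alpha,c)>0$ with the following property. Given $\MP\in X$ and an integer $J\ge1$, for every sufficiently large $L$ there is $\MP'\in X$ that has the same first $J$ coordinates as $\MP$ and satisfies
\[
\int_L^\infty|\Delta_{\MP'}(u)|\dif u\ge\exp\biggl(-\omega(L)\biggl(1+\frac{C_0}{\log L}\biggr)\biggr).
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{The parameters}\label{subsec:parameters}
For large $L$, define $\ell$, $m$, and $\tau$ by
\[
c(\alpha+1)\ell^{\alpha+1}=L\log(L\log L),\qquad m=\lceil L/\ell\rceil,\qquad \tau=2\pi\exp\bigl(c(\ell^\alpha+m)\bigr).
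\]
Then $c(\alpha+1)\ell^\alpha=\omega(L)$ and $m=L^{\theta+o(1)}$, so fixed powers of $\ell$ and $L$ are $\e^{O(m)}$. From $(\alpha+1)\log\ell=\log(L\log L)+O(1)$ we get $m\log\ell=c\ell^\alpha+O(m)$. Hence $m\asymp\ell^\alpha/\log L$ and
\begin{equation}\label{eq:size}
\log(\tau\ell^{\alpha m})=\omega(L)+O(m),\qquad m\ll\frac{\omega(L)}{\log L}.
\end{equation}
Consider the disjoint blocks of indices
\[
B_k=\bigl\{j:\ \ell+(k-1)\ell^{1-\alpha}<\log q_j\le\ell+k\ell^{1-\alpha}\bigr\},\qquad 1\le k\le m,
\]
and let $B$ be their union. If $L$ is large, every $j\in B$ satisfies $j>J$ and $\log q_j\le\ell(1+m\ell^{-\alpha})\le2\ell$. In particular $\log^\alpha q_j\le\ell^\alpha+m$. Together with \eqref{eq:mertens}, this gives
\begin{equation}\label{eq:blocks}
h(q_j)\ge\frac{2\pi}{\tau}\quad(j\in B),\qquad\qquad\sum_{j\in B_k}\frac1{q_j}\asymp\ell^{-\alpha}\quad(1\le k\le m).
\end{equation}

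\subsection{The alternating sum}
For each $j\in B$ choose two points
\[
p_j^{+},\,p_j^{-}\in\bigl[q_j,\;q_j\e^{2\pi/\tau}\bigr]\qquad\text{with}\qquad(p_j^{\pm})^{-\I\tau}=\pm1 .
\]
Given $\eps=(\eps_1,\dots,\eps_m)\in\{+,-\}^m$, form $\MP_\eps$ from $\MP$ by replacing $p_j$ with $p_j^{\eps_k}$ whenever $j\in B_k$. By \eqref{eq:blocks}, $\MP_\eps\in X$. Write $\sgn\eps$ for the product of the signs $\eps_k$, and put
\[
\tilde N=\sum_\eps(\sgn\eps)N_{\MP_\eps},\qquad \tilde\rho=\sum_\eps(\sgn\eps)\rho_{\MP_\eps},\qquad \tilde\zeta=\sum_\eps(\sgn\eps)\zeta_{\MP_\eps}.
\]
The Euler products give the identity of Dirichlet series
\begin{equation}\label{eq:product}
\tilde\zeta(s)=Z_0(s)\prod_{k=1}^m\bigl(Z_k^+(s)-Z_k^-(s)\bigr),
\end{equation}
where
\[
Z_0(s)=\prod_{j\notin B}(1-p_j^{-s})^{-1},\qquad Z_k^\pm(s)=\prod_{j\in B_k}\bigl(1-(p_j^\pm)^{-s}\bigr)^{-1}.
\]
The constant terms cancel in $Z_k^+-Z_k^-$, so this series contains only terms $\pm n^{-s}$ with $n>\e^\ell$. Since $m\ell\ge L$, it follows that $\tilde N(x)=0$ for $x\le\e^L$. For $\Re s>1$ we thus have
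\[
\frac{\tilde\zeta(s)}{s}=\int_L^\infty\tilde N(\e^u)\e^{-su}\dif u=\sum_\eps(\sgn\eps)\int_L^\infty\Delta_{\MP_\eps}(u)\e^{-(s-1)u}\dif u+\tilde\rho\,\frac{\e^{-(s-1)L}}{s-1}.
\]
We take $s=s_0:=\sigma_0+\I\tau$, with $\sigma_0=1+1/\ell$. As $|s_0|\le2\tau$, we obtain
\begin{equation}\label{eq:key}
|\tilde\zeta(s_0)|\le2^{m+1}\tau\max_\eps\int_L^\infty|\Delta_{\MP_\eps}(u)|\dif u+2|\tilde\rho|.
\end{equation}

\subsection{The estimates for $\tilde\zeta(s_0)$ and $\tilde\rho$}
By the choice of $p_j^\pm$, the numbers $Z_k^\pm(s_0)=\prod_{j\in B_k}(1\mp(p_j^\pm)^{-\sigma_0})^{-1}$ are real, and $Z_k^-(s_0)\le1$. Using $p_j^+\le\e q_j\le\e^{3\ell}$ and \eqref{eq:blocks}, we get
\[
Z_k^+(s_0)-Z_k^-(s_0)\ge Z_k^+(s_0)-1\ge\sum_{j\in B_k}(p_j^+)^{-\sigma_0}\gg\ell^{-\alpha}.
\]
Also $|Z_0(s_0)|\ge\prod_j(1+p_j^{-\sigma_0})^{-1}\ge1/\zeta_\MP(\sigma_0)\gg1/\ell$, by \eqref{eq:H}. Therefore
\begin{equation}\label{eq:large}
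|\tilde\zeta(s_0)|\ge\ell^{-\alpha m}\e^{-O(m)}.
\end{equation}

At $s=1$, in contrast, the two positions of a block give almost the same Euler factor. Indeed, $\log Z_k^\pm(1)\ll1$ by \eqref{eq:blocks}, and the mean value theorem for $v\mapsto\log(1-\e^{-v})$ gives
\[
|\log Z_k^+(1)-\log Z_k^-(1)|\le\frac{2\pi}{\tau}\sum_{j\in B_k}\frac1{q_j-1}\ll\frac1\tau .
\]
Thus $Z_k^+(1)-Z_k^-(1)\ll1/\tau$. Since $0<Z_0(\sigma)\le\zeta_\MP(\sigma)$ for $\sigma>1$, we deduce from \eqref{eq:product} that
\[
|\tilde\rho|=\lim_{\sigma\to1^+}(\sigma-1)|\tilde\zeta(\sigma)|\le\rho_\MP\prod_{k=1}^m|Z_k^+(1)-Z_k^-(1)|\le\tau^{-m}\e^{O(m)}.
\]
This is negligible in comparison with \eqref{eq:large}, because $\tau/\ell^\alpha\to\infty$. So \eqref{eq:key} yields an $\eps$ for which
\[
\int_L^\infty|\Delta_{\MP_\eps}(u)|\dif u\ge\tau^{-1}\ell^{-\alpha m}\e^{-O(m)}.
\]
In view of \eqref{eq:size}, Proposition \ref{prop:lower} holds with $\MP'=\MP_\eps$. \qed

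\section{The remainder under a one-sided bound}\label{sec:onesided}

To obtain oscillations of both signs, we show that the positive and negative parts of $\Delta_\MP$ nearly balance each other.

\begin{lemma}\label{lem:moments}
There is a constant $C_1=C_1(\alpha,c)\ge1$ such that, for all $\MP\in X$, all integers $n\ge1$, and $0<z\le1$,
\[
\biggl|\int_0^\infty u^n\Delta_\MP(u)\e^{-zu}\dif u\biggr|\le(C_1n^{1/\alpha})^n .
\]
\end{lemma}

\begin{proof}
Write $H=H_\MP$ and $G=\e^H$. By Stirling's formula,
\[
\int_0^\infty u^k\exp(-cu^\alpha/2)\dif u=\frac1\alpha\Bigl(\frac2c\Bigr)^{\frac{k+1}\alpha}\Gamma\Bigl(\frac{k+1}{\alpha}\Bigr)\le\e^{O(k+1)}k!^{1/\alpha}.
\]
Hence \eqref{eq:r} and \eqref{eq:H} give a constant $A=A(\alpha,c)$ such that $|H^{(k+1)}|\le A^{k+1}k!^{1/\alpha}$ on $[0,1]$ for all $k\ge0$. It follows by induction that $|G^{(n)}|\le A^nn!^{1/\alpha}G$ on $[0,1]$. Indeed, applying Leibniz' rule to $G'=H'G$ and using $1/\alpha\ge1$, we get
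\[
|G^{(n+1)}|\le A^{n+1}G\sum_{k=0}^n\binom nk\bigl(k!\,(n-k)!\bigr)^{1/\alpha}\le A^{n+1}(n+1)\,n!^{1/\alpha}G\le A^{n+1}(n+1)!^{1/\alpha}G .
\]
Now
\[
\int_0^\infty\Delta_\MP(u)\e^{-zu}\dif u=\frac{\zeta_\MP(1+z)}{1+z}-\frac{\rho_\MP}{z}=\frac{G(z)-G(0)}{z}=\int_0^1G'(tz)\dif t .
\]
Differentiating $n$ times, we bound the integral in the lemma by $\max_{[0,1]}|G^{(n+1)}|$. This suffices, as $G\ll1$ and $(n+1)!\le(2n)^n$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $w:[0,\infty)\to(0,1]$ be continuous, with $w(u)=\exp(-u^{\theta+o(1)})$ as $u\to\infty$. There are arbitrarily large numbers $L$ with the following property. If $\MP\in X$, $K\ge1$, and one of the inequalities $\Delta_\MP\le Kw$ or $-\Delta_\MP\le Kw$ holds throughout $[0,\infty)$, then
\[
\int_L^\infty|\Delta_\MP(u)|\dif u\le5KL^2w(L).
\]
\end{proposition}

\begin{proof}
Let $n$ be a large integer. Let $W$ be the maximum of $u^{n+2}w(u)$ on $[1,\infty)$, and let $L$ be a point where it is attained. Fix $\gamma$ with $1/\alpha<\gamma<1/\theta$. Testing at $u=n^\gamma$, where $w(u)\ge\e^{-n}$, we find
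\[
L^{n+2}\ge W\ge(n^\gamma/\e)^n\ge(C_1n^{1/\alpha})^n .
\]
In particular, $L\to\infty$ as $n\to\infty$. Moreover, $\int_0^\infty u^nw(u)\dif u\le1+W\int_1^\infty u^{-2}\dif u\le2W$.

If $\pm\Delta_\MP\le Kw$, then $|\Delta_\MP|\le2Kw\mp\Delta_\MP$. By Lemma \ref{lem:moments}, for $0<z\le1$,
\[
L^n\int_L^\infty|\Delta_\MP(u)|\e^{-zu}\dif u\le\int_0^\infty u^n\bigl(2Kw(u)\mp\Delta_\MP(u)\bigr)\e^{-zu}\dif u\le4KW+W .
\]
It remains to let $z\to0^+$ and to recall that $W=L^{n+2}w(L)$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{th:main}}\label{sec:conclusion}

With $C_0$ as in Proposition \ref{prop:lower}, let
\[
w(u)=\exp\biggl(-\omega(u)\biggl(1+\frac{C_0+1}{\log u}\biggr)\biggr)\qquad(u\ge3),
\]
and $w(u)=w(3)$ for $0\le u<3$. For each sign and each integer $K\ge1$, set
\[
X_K^\pm=\{\MP\in X:\ \pm\Delta_\MP(u)\le Kw(u)\text{ for all }u\ge0\}.
\]

\emph{These sets are closed.} Suppose that $\MP_i\to\MP$ with $\MP_i\in X_K^\pm$. Since $p_j\ge q_j$ on $X$, only finitely many monomials $p_1^{a_1}p_2^{a_2}\cdots$ take a value at most a given $x$ somewhere on $X$, and each of them is continuous. So, unless $x$ is an integer of $\MP$, we have $N_{\MP_i}(x)\to N_\MP(x)$ and $\Pi_{\MP_i}(x)\to\Pi_\MP(x)$. By \eqref{eq:r} and dominated convergence, $\rho_{\MP_i}=\exp(\int_0^\infty r_{\MP_i}(u)\dif u)$ tends to $\rho_\MP$. Hence $\pm\Delta_\MP\le Kw$ outside a countable set, and then everywhere by right continuity.

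\emph{They have empty interior.} Otherwise some $X_K^\pm$ contains every system that shares its first $J$ coordinates with a certain $\MP$, for some $J$. Take a large $L$ from Proposition \ref{prop:upper}, and apply that proposition to the system $\MP'$ supplied by Proposition \ref{prop:lower}. The two bounds for $\int_L^\infty|\Delta_{\MP'}(u)|\dif u$ give
\[
\exp\bigl(\omega(L)/\log L\bigr)\le5KL^2,
\]
which is false for large $L$.

By Baire's theorem, the systems lying in none of the sets $X_K^\pm$ form a dense $G_\delta$ subset of $X$. Let $\MP$ be one of them. It satisfies \eqref{eq:Pi} by Lemma \ref{lem:pnt}. The function $\Delta_\MP/w$ is locally bounded, but is bounded neither above nor below, so
\[
N_\MP(x)=\rho_\MP x+\Omega_\pm\bigl(xw(\log x)\bigr).
\]
Finally, expanding $(\log u+\log_2u)^\theta$ in the definition of $\omega$, we obtain
\begin{equation}\label{eq:expansion}
-\log w(\log x)=\kappa(\log x\log_2x)^\theta\biggl(1+\theta\frac{\log_3x}{\log_2x}+O\biggl(\frac1{\log_2x}\biggr)\biggr).
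\end{equation}
This proves \eqref{eq:Omega} for every $b>\theta$. \qed

\section{An explicit example}\label{sec:explicit}

If one does not insist on both signs, the pigeonhole principle is enough. Let $\delta_j$ be the largest power of $1/2$ not exceeding $h(q_j)$, and set
\[
p_j=\exp\bigl(\delta_j\lceil\delta_j^{-1}\log q_j\rceil\bigr).
\]
This system belongs to $X$, and hence satisfies \eqref{eq:Pi}.

Let $L$ be large and use the notation of Subsection \ref{subsec:parameters}. By \eqref{eq:blocks}, all the numbers $\log p_j$ with $j\in B$ lie in $\delta\Z$, where $\delta=\min_{j\in B}\delta_j\ge\pi/\tau$. Consider the integers $p_{j_1}\cdots p_{j_m}$ with $j_k\in B_k$ for each $k$. Their logarithms lie in $\delta\Z$, between $L$ and $m(\ell+m\ell^{1-\alpha}+1)=L(1+O(1/\log L))$, so they take only $O(L\tau)$ distinct values. Counted with multiplicity, their reciprocals add up to
\[
\prod_{k=1}^m\sum_{j\in B_k}\frac1{p_j}\ge\ell^{-\alpha m}\e^{-O(m)}.
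\]
By \eqref{eq:size}, one of these values $x$ therefore has multiplicity at least
\[
x\,\tau^{-1}\ell^{-\alpha m}\e^{-O(m)}=x\exp\bigl(-\omega(\log x)(1+O(1/\log_2x))\bigr).
\]
The remainder $N(y)-\rho y$ jumps by at least this amount at $y=x$, so one of its one-sided limits there is at least half as large in absolute value. Expanding as in \eqref{eq:expansion}, we obtain \eqref{eq:Omega} with $\Omega$ in place of $\Omega_\pm$. This already gives the upper bound in Theorem \ref{th:exponent} and the optimality of the constant $\kappa$ in Theorem \ref{th:upper}.

\end{document}
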